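\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{A Boyd--Lawton theorem for dynamical Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Mahler measure attached to a complex rational map $f$ of degree $d\ge 2$. We prove that the measure of a polynomial $P$ in any number of variables is the limit of the measures of the one-variable functions $P(f^{n_1},\dots,f^{n_r})$ as the smallest gap $g$ between the $n_i$ tends to infinity. For large $g$ the error is at most $d^{-(1-\epsilon)g}$, uniformly in the coefficients of $P$, and the exponent is optimal for every $f$. The convergence in two variables, for monic integer polynomials $f$, was predicted by Carter, Lal\'in, Manes, Miller and Mocz.
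\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to express the dynamical Mahler measure of a polynomial in several variables as a limit of dynamical Mahler measures in one variable. Let $f\colon\bP^1\to\bP^1$ be a rational map of degree $d\ge2$ defined over $\bC$. We write $f^n$ for its $n$-th iterate and $\mu$ for its equilibrium measure, constructed by Lyubich \cite{Lyu} and Freire, Lopes and Ma\~n\'e \cite{FLM}. The dynamical Mahler measure of a non-zero rational function $P\in\bC(x_1,\dots,x_r)$ is
$$\m_f(P)=\int\log|P(x_1,\dots,x_r)|\,d\mu(x_1)\cdots d\mu(x_r).$$
It goes back to Pi\~neiro, Szpiro and Tucker \cite{PST} in one variable and to Carter, Lal\'in, Manes, Miller and Mocz \cite{CLMMM} in several variables. For $f(z)=z^d$ it is the classical Mahler measure. We show that it hardly changes when the variables are replaced by well separated iterates of $f$.

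\begin{theorem}\label{main}
Let $r\ge2$ and $0<\epsilon<1$. There exist $\delta>0$ and $g_0\ge 1$, depending only on $f$, $r$ and $\epsilon$, with the following property. Let $g\ge g_0$ and $0\le n_1<\dots<n_r$ be integers with $n_{i+1}-n_i\ge g$ for all $i<r$. Let $P\in\bC[x_1,\dots,x_r]$ be non-zero and of degree at most $d^{\delta g}$ in each variable. Then $P(f^{n_1},\dots,f^{n_r})\neq0$ and
\begin{equation}\label{eq-main}
\bigl|\m_f\bigl(P(f^{n_1},\dots,f^{n_r})\bigr)-\m_f(P)\bigr|\le d^{-(1-\epsilon)g}.
\end{equation}
In particular, every non-zero $P\in\bC[x,y]$ satisfies
\begin{equation}\label{eq-two}
\lim_{n\to\infty}\m_f\bigl(P(x,f^n(x))\bigr)=\m_f(P).
\end{equation}
Conversely, there are polynomials $P_n\in\bC[x,y]$, of degree bounded in terms of $f$, such that $|\m_f(P_n(x,f^n(x)))-\m_f(P_n)|\ge d^{-n}$ for all $n\ge1$.
\end{theorem}

As in Lawton's treatment of the classical case \cite{Law}, we truncate the logarithm and estimate the small values of $P(f^{n_1},\dots,f^{n_r})$ separately. The truncated integrals are compared one coordinate at a time, by means of exponential estimates for the transfer operator due to Dinh, Nguyen and Sibony \cite{DNS}. The small values are the main difficulty. Lawton controls them in terms of the number of monomials, which is unbounded in our situation. We show instead that a very small value propagates, along an inverse branch of an iterate $f^m$ with $n_{r-1}<m<n_r$, to a disc of considerable measure. On this disc the last coordinate has many sheets, while the other coordinates vary slowly. Fixing the last coordinate then produces more zeros than an induction on $r$ allows. No assumption on the critical orbits of $f$ is needed.

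By the last assertion of the theorem, the factor $1-\epsilon$ in \eqref{eq-main} cannot be replaced by a number greater than $1$ for any $f$. For $f(z)=z^d$ this is seen explicitly from $P_n=y-Nx+N-1$ with $N=d^n$. Indeed, $x^N-Nx+N-1$ has no zero in the open unit disc, so Jensen's formula gives $\m_f(P_n(x,x^N))=\log(N-1)$, whereas $\m_f(P_n)=\log N$. Some bound on the degree of $P$ is also necessary, as the polynomial $y-f^n(x)$ shows when $f$ is a polynomial.

For the classical Mahler measure the limit formula is due to Boyd \cite{Boy} and Lawton \cite{Law}. It holds there for general monomial substitutions, and error terms were given by Dimitrov and Habegger \cite{DH} and by Brunault, Guilloux, Mehrabdollahei and Pengo \cite{BGMP}. For monic $f\in\bZ[z]$ and two variables, the inequality $\limsup_n\m_f(P(x,f^n(x)))\le\m_f(P)$ was proved in \cite[Proposition 1.3]{CLMMM} under the name of weak dynamical Boyd--Lawton theorem; see also the survey \cite[Section 4]{CLMM}. The equality \eqref{eq-two} is predicted in \cite{CLMMM} and has, to our knowledge, remained open. Related proximity estimates are known for special two-variable polynomials. Drasin and Okuyama \cite{DO} bound the mean proximity of $f^n$ to a constant, and the recent preprint \cite{Vol} bounds the mean proximity of $f^n$ to the identity by $O(n)$. We do not use these estimates.

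For monic $f\in\bZ[z]$ the theorem is a statement about heights. If $Q\in\bZ[x]$ is primitive, then $\m_f(Q)$ is the sum of the canonical heights $\hat h_f$ of the roots of $Q$; see \cite{PST} and \cite[Section 1]{CLMMM}. If $P\in\bZ[x_1,\dots,x_r]$ is primitive and $g$ is large, then $Q=P(f^{n_1},\dots,f^{n_r})$ is primitive as well, because the monomials of $P$ turn into monic polynomials of distinct degrees. Counting roots with multiplicity, we obtain
$$\sum_{Q(z)=0}\hat h_f(z)=\m_f(P)+O\bigl(d^{-(1-\epsilon)g}\bigr).$$
The theorem also shows that the values of $\m_f$ on $\bZ[x_1,\dots,x_r]\setminus\{0\}$ and on $\bZ[x]\setminus\{0\}$ have the same closure. In particular, the dynamical Lehmer conjecture for $f$ \cite[Conjecture 3.25]{Sil} is equivalent to its analogue in any number of variables, with the same constant.

\section{Preliminaries}

We collect the facts from complex dynamics and potential theory that we need, referring to \cite{DS} and \cite{Ran} for background. We write $\dist$ for the distance on $\bP^1=\bP^1(\bC)$, viewed as the unit sphere. It is comparable to the chordal distance
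$$[z,\zeta]=\frac{|z-\zeta|}{\sqrt{(1+|z|^2)(1+|\zeta|^2)}}\le1.$$
The open spherical disc with centre $a$ and radius $\rho$ is $B(a,\rho)$. If $B$ is a spherical or Euclidean disc, then $tB$ is the concentric disc with $t$ times its radius. We normalize $dd^c$ by $dd^c\log|z|=\delta_0$ on $\bC$, and $\omega$ is the spherical probability measure. The letters $C$, $\alpha$ and $\beta$ denote positive constants depending at most on $f$ and $r$; the value of $C$ may change from line to line.

The probability measure $\mu$ is supported on the Julia set $J$ and satisfies $f^*\mu=d\cdot\mu$ and $f_*\mu=\mu$. Hence $w^*\mu=d^{-m}\mu$ for every holomorphic inverse branch $w$ of $f^m$. The map $f^m$ has at most $(2d-2)m$ critical values, and it has $d^m$ inverse branches on each disc that avoids them. We have $\mu=\omega+dd^cG$ for a function $G$ which is H\"older continuous of some exponent $\alpha\in(0,1)$, and consequently
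\begin{equation}\label{eq-balls}
\mu(B(a,\rho))\le C\rho^\alpha
\end{equation}
for all $a$ and $\rho$. For each $b\in\bP^1$ the function $G-\log[\cdot,b]$ is a potential of $\mu$ on $\bP^1\setminus\{b\}$. In particular, on every disc of radius at most $1$ the measure $\mu$ has a potential $v$ with $-C\le v\le0$. We call such a function a bounded potential.

For $A>0$ let $\SH(A)$ be the set of functions $\varphi\colon\bP^1\to[-\infty,\infty)$, not identically $-\infty$, such that $\varphi+Av$ is subharmonic for every local potential $v$ of $\mu$. For such a function $\nu=dd^c\varphi+A\mu$ is a positive measure of mass $A$, and $\varphi+AG$ differs from $\int\log[\cdot,\zeta]\,d\nu(\zeta)$ by a constant. Therefore
$$\varphi(z)-\max\varphi\ge-CA+\int\log[z,\zeta]\,d\nu(\zeta).$$
By \eqref{eq-balls} the integral $\int[z,\zeta]^{-\alpha/2}d\mu(z)$ is bounded independently of $\zeta$. For small $\beta$, Jensen's inequality thus gives the first of the estimates
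\begin{equation}\label{eq-exp}
\int e^{\beta(\max\varphi-\varphi)/A}\,d\mu\le C,\qquad \int e^{\beta|\varphi-\int\varphi\,d\mu|/A}\,d\mu\le C.
\end{equation}
The first estimate implies $\max\varphi-\int\varphi\,d\mu\le CA$, and hence the second. These are the one-dimensional cases of the exponential estimates in \cite{DNS}.

We also need a local version. Let $B$ be a disc of radius at most $1/2$, and let $u\le0$ be subharmonic on $2B$ with $\sup_Bu\ge-K$ for some $K>0$. Then the restriction $\nu$ of $dd^cu$ to $\frac32B$ satisfies
\begin{equation}\label{eq-riesz}
\nu(\tfrac32B)\le CK,\qquad u(z)\ge-CK+\int\log[z,\zeta]\,d\nu(\zeta)\quad\text{for }z\in B.
\end{equation}
To see this, let $\Gamma$ be the positive Green function of $2B$. The Riesz decomposition gives $u=h-\int\Gamma(\cdot,\zeta)\,d\nu(\zeta)$ on $\frac32B$, where $h$ is harmonic and $u\le h\le0$. As $\Gamma\ge1/C$ on $B\times\frac32B$, the bound on the mass follows. Harnack's inequality gives $h\ge-CK$ on $B$, and the second bound follows from $\Gamma(z,\zeta)\le C-\log[z,\zeta]$. Applying Jensen's inequality to \eqref{eq-riesz} and decreasing $\beta$, we get
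\begin{equation}\label{eq-localexp}
\mu\{z\in B~|~u(z)\le-t\}\le Ce^{-\beta t/K}\qquad\text{for }t\ge0.
\end{equation}

The transfer operator is $\Lambda\varphi(y)=d^{-1}\sum_{f(x)=y}\varphi(x)$, where preimages are counted with multiplicity. It preserves integrals against $\mu$. Since $dd^c\Lambda\varphi=d^{-1}f_*dd^c\varphi$, it maps $\SH(A)$ into $\SH(A/d)$. If $H$ is a Borel function on $\bP^1\times\bP^1$ which is bounded above, then applying $\Lambda^n$ to $x\mapsto H(x,f^n(x))$ yields
\begin{equation}\label{eq-transfer}
\int H(x,f^n(x))\,d\mu(x)=\int\bigl(\Lambda^nH(\cdot,y)\bigr)(y)\,d\mu(y).
\end{equation}

Finally, let $\lambda=G-\log[\cdot,\infty]$, which is $\mu$-integrable by \eqref{eq-balls}. Given an integer $D\ge1$ and a polynomial $P$ of degree at most $D$ in each of $r$ variables, we put
$$\|P\|(x_1,\dots,x_r)=|P(x_1,\dots,x_r)|\,e^{-D(\lambda(x_1)+\dots+\lambda(x_r))}.$$
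This extends continuously to $(\bP^1)^r$. It is the norm of $P$ as a section of $\mathcal O(D,\dots,D)$, for the metric induced by a metric on $\mathcal O(1)$ with curvature $\mu$. We call $P$ normalized if $\max\|P\|=1$.

\section{Proof of Theorem \ref{main}}

Throughout this section $g\ge1$ and $0\le n_1<\dots<n_r$ are integers with $n_{i+1}-n_i\ge g$, and we write
$$\gamma=(f^{n_1},\dots,f^{n_r})\colon\bP^1\to(\bP^1)^r.$$
We allow $r=1$. Multiplying $P$ by a constant does not affect \eqref{eq-main}, so we take $P$ to be normalized and of degree at most $D$ in each variable. We begin by rewriting the problem in terms of $\|P\|$. Part (i) of the following lemma also shows that the integral defining $\m_f$ converges absolutely.

\begin{lemma}\label{basic}
The following assertions hold.
\begin{enumerate}
\item[(i)] For all $t\ge0$ we have $\mu^{\otimes r}\{\log\|P\|<-t\}\le Ce^{-\beta t/(rD)}$.
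\item[(ii)] If $D<d^g$, then $P\circ\gamma\ne0$. The function $\varphi=\log\|P\|\circ\gamma$ lies in $\SH(2Dd^{n_r})$, and
$$\m_f(P\circ\gamma)-\m_f(P)=\int\varphi\,d\mu-\int\log\|P\|\,d\mu^{\otimes r}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_k(x_1,\dots,x_k)$ be the maximum of $\log\|P\|$ over the remaining variables, so that $p_0=0$ and $p_r=\log\|P\|$. Fix $x_1,\dots,x_{k-1}$ with $p_{k-1}>-\infty$, and let this maximum be attained at $(x_k^0,\dots,x_r^0)$. The function
$$x_k\mapsto\log\|P\|(x_1,\dots,x_k,x_{k+1}^0,\dots,x_r^0)$$
lies in $\SH(D)$, has maximum $p_{k-1}$ and is at most $p_k$. By \eqref{eq-exp}, the set of $x_k$ with $p_k<p_{k-1}-t/r$ has measure at most $Ce^{-\beta t/(rD)}$. Summing over $k$ proves (i).

The function $f^{n_i}$ has degree $d^{n_{i+1}-n_i}>D$ over the field $\bC(f^{n_{i+1}})$, which contains all later iterates. By descending induction on $i$, the monomials in $f^{n_i},\dots,f^{n_r}$ with exponents at most $D$ are linearly independent over $\bC$. Thus $P\circ\gamma\neq0$. The Poincar\'e--Lelong formula reads
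\begin{equation}\label{eq-PL}
dd^c\varphi=[Z]-D(d^{n_1}+\dots+d^{n_r})\mu,
\end{equation}
where $Z$ is the divisor of the section $\gamma^*P$. Hence $\varphi\in\SH(2Dd^{n_r})$. Since $\mu$ is invariant, replacing $|P|$ by $\|P\|$ decreases both Mahler measures by $rD\int\lambda\,d\mu$. This proves (ii).
\end{proof}

After truncation, the two integrals can be compared directly.

\begin{lemma}\label{truncation}
Let $M\ge0$ and $u=\max(\log\|P\|,-M)$. Then
$$\Bigl|\int u\circ\gamma\,d\mu-\int u\,d\mu^{\otimes r}\Bigr|\le CD(M+D+g)d^{-g}.$$
\end{lemma}

\begin{proof}
For $1\le k\le r$ put
$$I_k=\int u(f^{n_1}(x),\dots,f^{n_k}(x),x_{k+1},\dots,x_r)\,d\mu(x)\,d\mu(x_{k+1})\cdots d\mu(x_r).$$
We have to bound $I_r-I_1$. Fix $k<r$ and $x_{k+2},\dots,x_r$. For $y\in\bP^1$ define
\begin{align*}
\psi_y(x)&=u(f^{n_1}(x),\dots,f^{n_k}(x),y,x_{k+2},\dots,x_r),\\
\chi_y&=\Lambda^{n_{k+1}}\psi_y-\int\psi_y\,d\mu.
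\end{align*}
Then $\psi_y\in\SH(2Dd^{n_k})$. So $\chi_y$ has mean zero and lies in $\SH(A)$ with $A=2Dd^{-g}$. By \eqref{eq-transfer}, the difference $I_{k+1}-I_k$ is the average of $\int\chi_y(y)\,d\mu(y)$ over $x_{k+2},\dots,x_r$.

Cauchy's estimates on the unit torus bound the coefficients of $P$ by $e^{CD}$. As $G$ is $\alpha$-H\"older, it follows that $\|P\|$ is $\alpha$-H\"older on $(\bP^1)^r$ with constant $e^{CD}$. Hence $u$ is $\alpha$-H\"older with constant $e^{M+CD}$. We can therefore choose a finite set $Y\subseteq\bP^1$ with $\log|Y|\le C(M+D+g)$ such that for each $y\in\bP^1$ some $y'\in Y$ satisfies $\sup|\psi_y-\psi_{y'}|\le d^{-g}$. This gives
$$|\chi_y(y)|\le2d^{-g}+\max_{y'\in Y}|\chi_{y'}(y)|.$$
By Jensen's inequality and \eqref{eq-exp},
$$\int\max_{y'\in Y}|\chi_{y'}|\,d\mu\le\frac A\beta\log\sum_{y'\in Y}\int e^{\beta|\chi_{y'}|/A}\,d\mu\le\frac A\beta\log(C|Y|).$$
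Thus $|I_{k+1}-I_k|\le CD(M+D+g)d^{-g}$, and we sum over $k$.
\end{proof}

To remove the truncation we argue with sequences. From now on $f$ and $r$ are fixed, while all other data may vary along a sequence on which $g\to\infty$. We suppress the index and discard finitely many terms when necessary. The symbols $O$ and $o$ refer to this sequence, and the implied constants may depend on it. For example, $\mu(E)\ge e^{-O(g)}$ means that $-g^{-1}\log\mu(E)$ is bounded.

Over a small disc centred on $J$, only few of the critical values of $f^m$ come from any one component of the preimage. This reflects the slow recurrence of critical points in the Julia set, in the spirit of \cite{Prz}.

\begin{lemma}\label{critical}
Let $m=O(g)$ and $a\in J$. There is $s\ge0$ with $s=o(g)$ such that, uniformly over the components $W$ of $f^{-m}(B(a,e^{-s}))$, the map $f^m|_W$ has $o(g)$ critical values.
\end{lemma}

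\begin{proof}
Fix $\eta>0$ and an integer $p_0\ge1$. Let $W$ be a component of $f^{-m}(\Delta)$, where $\Delta=B(a,e^{-\eta g})$, and put $W_k=f^k(W)$ for $k\ge0$. For $k\le m$ the set $W_k$ is a component of $f^{-(m-k)}(\Delta)$. We claim that for large $g$, whatever the choice of $W$, no critical point of $f$ lies in $W_i\cap W_{i+p}$ with $0\le i<m$ and $1\le p\le p_0$.

Otherwise we may pass to a subsequence along which a fixed critical point $c$ lies in $W_i\cap W_{i+p}$ for a fixed $p$. Then
\begin{equation}\label{eq-meet}
W_k\cap W_{k+p}\neq\emptyset\qquad\text{for all }k\ge i.
\end{equation}
The case $k=m$ gives $\dist(a,f^p(a))=O(e^{-\eta g})$. The map $f^p$ has finitely many fixed points, each of finite multiplicity. After passing to a further subsequence, we find a fixed point $\xi$ of $f^p$ and a constant $\eta'>0$ with $\Delta\subseteq B(\xi,e^{-\eta'g})$. As $J$ is closed, $\xi\in J$. So its multiplier has modulus at least $1$, and its cycle contains no critical point. Index the cycle as $(\xi_k)_{k\in\bZ}$, with $\xi_m=\xi$ and $f(\xi_k)=\xi_{k+1}$.

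Choose a constant $\theta>0$ with $\theta m\le\eta'g/2$. On a fixed neighbourhood of $\xi$, the local inverse of $f^p$ fixing $\xi$ multiplies the distance to $\xi$ by at most $e^\theta$. It can thus be iterated $m$ times on $\Delta$, with images in $B(\xi,e^{-\eta'g/2})$. Composing with fewer than $p$ local inverses of $f$ along the cycle, we obtain for each $0\le k\le m$ an inverse branch of $f^{m-k}$ on $\Delta$. Let $\Delta_k$ be its image, and put $\Delta_k=W_k$ for $m<k\le m+p$. Then $f(\Delta_k)=\Delta_{k+1}$, and $\Delta_k$ lies within distance $o(1)$ of $\xi_k$, uniformly in $k$.

We show by descending induction that $W_k=\Delta_k$ for $i\le k\le m+p$. This is clear for $k\ge m$. Let $i\le k<m$ and assume it for all larger indices. By \eqref{eq-meet} there is a point $z\in W_k\cap\Delta_{k+p}$. It lies within distance $o(1)$ of $\xi_{k+p}=\xi_k$, and $f(z)\in W_{k+1}=f(\Delta_k)$. Since $f$ is injective near $\xi_k$, we get $z\in\Delta_k$. Both $W_k$ and $\Delta_k$ are components of $f^{-(m-k)}(\Delta)$, so they agree. It follows that $c\in\Delta_i$ lies within distance $o(1)$ of the cycle. This contradiction proves the claim.

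Every critical value of $f^m|_W$ has the form $f^{m-i}(c)$, where $i<m$ and $c\in W_i$ is a critical point of $f$. By the claim there are at most $(2d-2)(m/p_0+1)$ of them. If $p_0$ is large enough, this is at most $\eta g$ for large $g$. We conclude by taking $s=\eta g$ and letting $\eta$ tend to $0$ sufficiently slowly.
\end{proof}

We use this to move an upper bound from a set of exponentially small measure to an inverse image of a disc of polynomially small measure. The important point is that the loss is subexponential.

\begin{lemma}\label{propagation}
Let $m=O(g)$ and $A,M\ge1$. Let $\varphi\in\SH(Ad^m)$ satisfy $\varphi\le0$ on $\bP^1$ and $\varphi\le-M$ on a Borel set $E$ with $\mu(E)\ge e^{-O(g)}$. Then there are a disc $B$ of radius $o(1)$ with $\mu(B)\ge g^{-O(1)}$ and an inverse branch $w$ of $f^m$ on $2B$ such that
$$\sup_B\varphi\circ w\le-Me^{-o(g)}+O(A\log g).$$
\end{lemma}

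\begin{proof}
Let $V$ be the set of critical values of $f^m$, so that $|V|=O(g)$. By \eqref{eq-balls} there is a constant $c_0>0$ such that all discs of radius $c_0$ have measure at most $1/2$. If $\dist(a,b)\ge c_0$, there is a M\"obius transformation $T$ with $T(0)=a$ and $T(\infty)=b$ whose bi-Lipschitz constant is bounded in terms of $c_0$. Let $R\ge2$ be a constant which is large in terms of this bound.

\emph{Step 1: the initial and the final disc.} By \eqref{eq-balls} we can choose $\sigma$ with $e^{-O(g)}\le\sigma\le e^{-g}$ such that the $R\sigma$-neighbourhood of $V$ has measure at most $\mu(E)/2$. Cover the part of $J$ outside this neighbourhood by $O(\sigma^{-2})$ discs of radius $\sigma$ centred in that part. Their images under the inverse branches of $f^m$ form a family of $e^{O(g)}$ sets. As $\mu$ is invariant, they cover a subset of $E$ of measure at least $\mu(E)/2$. Hence there are $a\in J$ with $\dist(a,V)\ge R\sigma$ and an inverse branch $w_0$ on $B(a,R\sigma)$ such that $\varphi\circ w_0\le-M$ on a subset of $B(a,\sigma)$ of measure at least $e^{-O(g)}$. For a bounded potential $v$, the function $\varphi\circ w_0+Av$ is subharmonic and non-positive. Applying \eqref{eq-localexp} to it, we find a constant $c_1>0$ with
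\begin{equation}\label{eq-start}
\varphi\circ w_0\le-c_1M/g+O(A)\qquad\text{on }B(a,\sigma).
\end{equation}

Put $\sigma'=g^{-2/\alpha}$. The points at distance at least $c_0$ from $a$ and at least $R\sigma'$ from $V$ form a set of measure at least $1/2-o(1)$. Covering it by $O(\sigma'^{-2})$ discs of radius $\sigma'$, we find a point $b$ of this set such that $B=B(b,\sigma')$ satisfies $\mu(B)\ge g^{-O(1)}$.

\emph{Step 2: logarithmic coordinates.} Let $s=o(g)$ be given by Lemma \ref{critical}. The disc $\Delta=B(a,e^{-s})$ contains $B(a,\sigma)$. Let $W$ be the component of $f^{-m}(\Delta)$ containing $w_0(B(a,\sigma))$, and let $V'\subseteq V$ be the set of critical values of $f^m|_W$. Then $|V'|=o(g)$.

With $T$ as above, put $\tau(\zeta)=T(e^\zeta)$ for $\zeta\in\bC$. As $R$ is large, there are real numbers
$$t_0=\log\sigma+O(1),\qquad t_1=-s+O(1),\qquad t_2=-\log\sigma'+O(1)$$
such that
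\begin{gather*}
\tau\{\re\zeta<t_0+20\}\subseteq B(a,\sigma),\qquad\tau\{\re\zeta<t_1+5\}\subseteq\Delta,\\
B\setminus\{b\}\subseteq\tau\{\re\zeta>t_2\},\qquad\tau\{\re\zeta>t_2-20\}\subseteq B(b,R\sigma').
\end{gather*}
We have $t_0+20<t_1<t_2-20$, as well as $t_2-t_0=O(g)$ and $t_2-t_1=o(g)$. Every point of $\tau^{-1}(V)$ has real part in $[t_0+20,t_2-20]$. Define
\begin{align*}
\Sigma={}&\tau^{-1}(V')\cup\{\zeta\in\tau^{-1}(V)~|~\re\zeta\ge t_1-5\}\\
&\cup\bigl(\{t_0-20,\,t_1,\,t_2+20\}+2\pi\ii\bZ\bigr),
\end{align*}
and let $\varrho(\zeta)$ be the Euclidean distance from $\zeta$ to $\Sigma$. The set $\Sigma$ is $2\pi\ii$-periodic and has $O(g)$ points modulo $2\pi\ii$. Their real parts lie in a union of $q$ intervals of length one, where $1\le q=o(g)$.

\emph{Step 3: a short path.} We claim that some $\theta\in[0,2\pi]$ satisfies
\begin{equation}\label{eq-path}
\int_{t_0}^{t_2}\frac{dt}{\varrho(t+\ii\theta)}=O(\sqrt{qg})=o(g).
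\end{equation}
It suffices to prove this bound for the area integral of $1/\varrho$ over the $O(g)$ rectangles $Q_l=[l,l+1]+\ii[0,2\pi]$, where $l\in\bZ$ and $t_0-1\le l\le t_2$. Let $k_l$ be the number of points of $\Sigma$ modulo $2\pi\ii$ with real part in $[l-1,l+2]$.

If $k_l>0$, then $\{\zeta\in Q_l~|~\varrho(\zeta)<t\}$ has area at most $2\pi\min(1,k_lt^2)$. Integrating against $dt/t^2$ shows that $Q_l$ contributes $O(\sqrt{k_l})$. There are $O(q)$ such indices and $\sum k_l=O(g)$, so their total contribution is $O(\sqrt{qg})$ by the Cauchy--Schwarz inequality. On the other rectangles we have $\varrho\ge1$, and on all but $O(q\sqrt{g/q})$ of them we have $\varrho\ge\sqrt{g/q}$. They therefore also contribute $O(\sqrt{qg})$, and \eqref{eq-path} follows.

\emph{Step 4: continuation along the path.} Put $\zeta_0=t_0+\ii\theta$ and $\zeta_{k+1}=\zeta_k+\varrho(\zeta_k)/5$, shortening the last step so as to stop at $\zeta_N=t_2+\ii\theta$. Since $\varrho$ is $1$-Lipschitz, each full step contributes at least $1/6$ to the integral in \eqref{eq-path}. Thus $N=o(g)$. Let $U_k$ be the Euclidean disc with centre $\zeta_k$ and radius $\varrho(\zeta_k)/4$. Then $4U_k$ avoids $\Sigma$, and $U_{k+1}\subseteq2U_k$. The radii of $U_0$ and $U_N$ lie in $[5,6)$.

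We construct holomorphic maps $h_k\colon4U_k\to\bP^1$ with $f^m\circ h_k=\tau$ such that $h_0=w_0\circ\tau$ on $U_0$ and $h_{k}=h_{k-1}$ on $U_{k}$ for $k\ge 1$. In each case a lift of $\tau$ is prescribed on $U_k$ and has to be extended to $4U_k$. Note that $\varrho(\zeta_k)\le|\re\zeta_k-t_1|+\pi$. As long as $\re\zeta_k\le t_1$, the disc $4U_k$ lies in $\{\re\zeta<t_1+5\}$, so that $\tau(4U_k)\subseteq\Delta\setminus V'$. Over this set $f^m|_W$ is a covering. Inductively the prescribed lift takes values in $W$, and hence it extends to $4U_k$ with values in $W$. Once $\re\zeta_k>t_1$, the disc $4U_k$ lies in $\{\re\zeta>t_1-5\}$. Then $\tau(4U_k)$ avoids all of $V$, and every lift extends.

All discs $4U_k$ lie in $\{\re\zeta<t_2+25\}$. Subtracting a constant from $G-\log[\cdot,b]$, we obtain a potential $v_b$ of $\mu$ with $-O(\log g)\le v_b\circ\tau\le0$ on this half-plane. The functions $u_k=\varphi\circ h_k+Av_b\circ\tau$ are subharmonic and non-positive on $4U_k$. The three circles theorem gives
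$$\sup_{U_{k+1}}u_{k+1}\le\sup_{2U_k}u_k\le\tfrac12\sup_{U_k}u_k.$$
Together with \eqref{eq-start} and $N=o(g)$ this yields
\begin{equation}\label{eq-end}
\varphi\circ h_N\le-Me^{-o(g)}+O(A\log g)\qquad\text{on }U_N.
\end{equation}

The set $\tau(U_N)$ lies in the disc $B(b,R\sigma')\supseteq2B$, which avoids $V$. Hence $h_N=w\circ\tau$ on $U_N$ for an inverse branch $w$ of $f^m$ on that disc. As the radius of $U_N$ exceeds $\pi$, the set $\tau(U_N)$ contains the whole circle $\tau\{\re\zeta=t_2\}$, which surrounds $B$ inside $B(b,R\sigma')$. The lemma follows from \eqref{eq-end} and the maximum principle for $\varphi\circ w+Av$, where $v$ is a bounded potential.
\end{proof}

The next proposition replaces Lawton's estimate for polynomials with few monomials.

\begin{proposition}\label{small}
Suppose that $D=e^{o(g)}$ and $n_r=O(g)$. If $E$ is a Borel set with $\mu(E)\ge e^{-O(g)}$, then
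$$\sup_E\,\log\|P\|\circ\gamma\ge-e^{o(g)}.$$
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=1$, the invariance of $\mu$ and \eqref{eq-exp} give the lower bound $-O(Dg)$. Let $r\ge2$ and $\varphi=\log\|P\|\circ\gamma$. If the assertion fails, then along a subsequence there is a constant $0<\eta<1$ such that
$$\varphi\le-d^{2j}\quad\text{on }E,\qquad\text{where }j=\lfloor\eta g\rfloor.$$
Put $m=n_r-j$, so that $m>n_{r-1}$. By Lemma \ref{basic} we may apply Lemma \ref{propagation} with $A=2Dd^j$ and $M=d^{2j}$. We obtain a disc $B$ with $\mu(B)\ge g^{-O(1)}$ and an inverse branch $w$ of $f^m$ on $2B$ such that
\begin{equation}\label{eq-tiny}
\varphi\circ w\le-d^j\qquad\text{on }B.
\end{equation}

We now choose a value $y$ for the last coordinate. Let $N(y)\le d^j$ be the number of points of $f^{-j}(y)\cap B$. Since $(f^j)^*\mu=d^j\mu$ and $\mu$ has no atoms, we have $\int N\,d\mu=d^j\mu(B)$. So the inequality
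\begin{equation}\label{eq-many}
N(y)\ge d^j\mu(B)/2
\end{equation}
holds on a set of measure at least $\mu(B)/2$. By \eqref{eq-balls}, the $e^{-g}$-neighbourhood of the critical values of $f^j$ has measure $O(ge^{-\alpha g})$. Let $(x_1^0,\dots,x_r^0)$ be a point at which $\|P\|=1$. By \eqref{eq-exp}, the inequality
\begin{equation}\label{eq-slice}
\log\|P\|(x_1^0,\dots,x_{r-1}^0,y)\ge-Dg
\end{equation}
fails only on a set of measure $O(e^{-\beta g})$. We can thus fix $y\in\bC$ which satisfies \eqref{eq-many} and \eqref{eq-slice} and has distance at least $e^{-g}$ from the critical values of $f^j$.

Let $L$ be a Lipschitz constant for $f$. If $f^j(z)=y$, then $B(z,e^{-g}L^{-j})$ lies in a component of $f^{-j}(B(y,e^{-g}))$, and $f^j$ is injective on that component. Hence the points of $f^{-j}(y)$ have mutual distances at least $e^{-O(g)}$.

Consider on $2B$ the function
$$\psi(z)=\log\|P\|\bigl(f^{n_1}(w(z)),\dots,f^{n_{r-1}}(w(z)),y\bigr).$$
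The set $w(B)$ has measure $d^{-m}\mu(B)\ge e^{-O(g)}$. We apply the induction hypothesis to this set and to the normalization of $P(x_1,\dots,x_{r-1},y)$. In view of \eqref{eq-slice}, it gives $\sup_B\psi\ge-e^{o(g)}$. By \eqref{eq-PL} we have $dd^c\psi=[Z]-A'\mu$, where $Z$ is an effective divisor on $2B$ and
$$A'=D\sum_{i<r}d^{n_i-m}\le D.$$
Apply \eqref{eq-riesz} to $\psi+A'v$, where $v$ is a bounded potential. We obtain a number $1\le K\le e^{o(g)}$ and points $z_1,\dots,z_k$ with $k\le K$, namely the points of $Z$ in $\frac32B$ repeated according to multiplicity, such that
$$\psi(z)\ge-K+\sum_{l=1}^k\log[z,z_l]\qquad\text{for }z\in B.$$

If $z\in f^{-j}(y)\cap B$, then $f^{n_r}(w(z))=y$, so $\psi(z)=\varphi(w(z))\le-d^j$ by \eqref{eq-tiny}. It follows that $[z,z_l]\le\exp(1-d^j/K)$ for some $l$. Since $d^j/K$ grows exponentially in $g$, while the points of $f^{-j}(y)$ are $e^{-O(g)}$-separated, distinct points $z$ give distinct indices $l$. Therefore $N(y)\le K\le e^{o(g)}$, which contradicts \eqref{eq-many}.
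\end{proof}

It remains to combine these estimates and to deal with gaps of very different sizes.

\begin{proof}[Proof of Theorem \ref{main}]
The non-vanishing is Lemma \ref{basic}(ii), provided $\delta<1$. We prove \eqref{eq-main} by induction on $r$. For $r=1$ its left hand side is zero for every non-zero rational function $P$, because $\mu$ is invariant.

Let $r\ge2$ and suppose that the assertion fails for some $\epsilon$. Letting $\delta\to0$ and $g_0\to\infty$, we obtain a sequence with $g\to\infty$, $D=e^{o(g)}$ and
\begin{equation}\label{eq-contra}
|\m_f(P\circ\gamma)-\m_f(P)|>d^{-(1-\epsilon)g}.
\end{equation}
Increasing $g$, we may assume that it equals the smallest gap $n_{i+1}-n_i$. Passing to a subsequence, we may assume that each ratio $(n_{i+1}-n_i)/g$ is either bounded or tends to infinity.

Suppose first that all these ratios are bounded. By invariance we may take $n_1=0$, and then $n_r=O(g)$. The non-positive function $\varphi=\log\|P\|\circ\gamma$ lies in $\SH(e^{O(g)})$, and $\max\varphi\ge-e^{o(g)}$ by Proposition \ref{small}. So \eqref{eq-exp} gives $\int\varphi^2\,d\mu\le e^{cg}$ for a constant $c>0$. Put $\kappa=c+2\log d$ and
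$$M_0=\inf\bigl\{t\ge0~\big|~\mu\{\varphi<-t\}\le e^{-\kappa g}\bigr\}.$$
Then $\mu\{\varphi<-M_0\}\le e^{-\kappa g}\le\mu\{\varphi\le-M_0\}$. Proposition \ref{small}, applied to $E=\{\varphi\le-M_0\}$, shows that $M_0\le e^{o(g)}$. Let $M=\max(M_0,Dg^2)$ and $u=\max(\log\|P\|,-M)$. By the Cauchy--Schwarz inequality,
$$0\le\int(u\circ\gamma-\varphi)\,d\mu\le e^{cg/2}e^{-\kappa g/2}=d^{-g}.$$
By Lemma \ref{basic}(i), for large $g$,
$$0\le\int(u-\log\|P\|)\,d\mu^{\otimes r}\le C\int_M^\infty e^{-\beta t/(rD)}\,dt\le d^{-g}.$$
As $M\le e^{o(g)}$, Lemmas \ref{basic}(ii) and \ref{truncation} now bound the left hand side of \eqref{eq-contra} by $d^{-g}e^{o(g)}$. This is a contradiction.

Suppose next that some ratio tends to infinity. Cut $\{1,\dots,r\}$ at all such gaps into $s$ blocks of consecutive indices. We do not cut at a gap equal to $g$, so $2\le s<r$, and every block has fewer than $r$ elements. Let $m_t$ be the smallest $n_i$ in the $t$-th block. Starting from $F_0=P$, let $F_t$ be obtained from $F_{t-1}$ by substituting $x_i=f^{n_i-m_t}(y_t)$ for all $i$ in the $t$-th block. Then $P\circ\gamma=F_s(f^{m_1},\dots,f^{m_s})$, and in particular all the rational functions $F_t$ are non-zero.

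For almost every value of the other variables, $F_{t-1}$ is a non-zero polynomial of degree at most $D$ in each variable of the $t$-th block. The induction hypothesis is uniform in the coefficients. Applying it with $\epsilon/2$ and integrating over the other variables, we get
$$|\m_f(F_t)-\m_f(F_{t-1})|\le d^{-(1-\epsilon/2)g}\qquad\text{for }1\le t\le s.$$
Multiplying $F_s(y_1,\dots,y_s)$ by suitable polynomials in the single variables $y_t$ turns it into a polynomial of degree $e^{O(g)}$. By the case $r=1$, this does not change the difference $\m_f(F_s(f^{m_1},\dots,f^{m_s}))-\m_f(F_s)$. The smallest gap $g'$ between the $m_t$ satisfies $g'/g\to\infty$, so the degree is $e^{o(g')}$. The induction hypothesis in $s$ variables yields
$$|\m_f(P\circ\gamma)-\m_f(F_s)|\le d^{-(1-\epsilon/2)g'}.$$
Altogether the left hand side of \eqref{eq-contra} is at most $rd^{-(1-\epsilon/2)g}$, again a contradiction. This proves \eqref{eq-main}, and \eqref{eq-two} is a special case.

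For the last assertion, put $k(x,\zeta)=\log[x,\zeta]-G(x)-c(\zeta)$, where $c(\zeta)$ is chosen such that $\int k(x,\zeta)\,d\mu(x)=0$. By \eqref{eq-balls} we have $k(x,\zeta)\le\log[x,\zeta]+C$. Comparing Laplacians and means shows that $\Lambda k(\cdot,\zeta)=d^{-1}k(\cdot,f(\zeta))$. Moreover, $\log|x-\zeta|-k(x,\zeta)$ is the sum of a function of $x$ and a function of $\zeta$. For $P_n=x-R_n(y)$ with $R_n\in\bC[y]$, the invariance of $\mu$ and \eqref{eq-transfer} therefore give
\begin{equation}\label{eq-sharp}
\m_f\bigl(P_n(x,f^n(x))\bigr)-\m_f(P_n)=d^{-n}\int k\bigl(y,f^n(R_n(y))\bigr)\,d\mu(y).
\end{equation}

Choose a repelling cycle avoiding $\infty$, a point $\xi$ on it, and a Euclidean disc $U$ centred at $\xi$. If $U$ is small enough, then for every $n$ the inverse branch $w_n$ of $f^n$ along the cycle is a univalent map $4U\to\bC$. Let $R_n$ be the Taylor polynomial of degree $D$ of $w_n$ at $\xi$. By Koebe's distortion theorem and Cauchy's estimates, $|R_n-w_n|\le C2^{-D}|w_n'(\xi)|$ on $U$. By the same theorem, $|w_n'|$ is comparable to $|w_n'(\xi)|$ on $U$. For $D$ large, independently of $n$, Koebe's one-quarter theorem then gives $|f^n(R_n(y))-y|\le C2^{-D}$ for $y\in U$. Hence the integral in \eqref{eq-sharp} is at most $C-\mu(U)D\log2$. As $\xi\in J$, we have $\mu(U)>0$, and so the integral is at most $-1$ for a value of $D$ depending only on $f$.
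\end{proof}

\begin{thebibliography}{CLMMM22}

\bibitem[Boy81]{Boy}
D.~W. Boyd, \emph{Speculations concerning the range of Mahler's measure}, Canad. Math. Bull. \textbf{24} (1981), 453--469.

\bibitem[BGMP24]{BGMP}
F.~Brunault, A.~Guilloux, M.~Mehrabdollahei and R.~Pengo, \emph{Limits of Mahler measures in multiple variables}, Ann. Inst. Fourier \textbf{74} (2024).

\bibitem[CLMM22]{CLMM}
A.~Carter, M.~Lal\'in, M.~Manes and A.~B. Miller, \emph{Dynamical Mahler measure: a survey and some recent results}, arXiv:2204.04101.

\bibitem[CLMMM22]{CLMMM}
A.~Carter, M.~Lal\'in, M.~Manes, A.~B. Miller and L.~Mocz, \emph{Two-variable polynomials with dynamical Mahler measure zero}, La Matematica \textbf{1} (2022); arXiv:2110.06496.

\bibitem[DH24]{DH}
V.~Dimitrov and P.~Habegger, \emph{Galois orbits of torsion points near atoral sets}, Algebra Number Theory \textbf{18} (2024).

\bibitem[DNS10]{DNS}
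T.-C. Dinh, V.-A. Nguyen and N.~Sibony, \emph{Exponential estimates for plurisubharmonic functions and stochastic dynamics}, J. Differential Geom. \textbf{84} (2010), 465--488.

\bibitem[DS10]{DS}
T.-C. Dinh and N.~Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, in: Holomorphic dynamical systems, Lecture Notes in Math. 1998, Springer, 2010, 165--294.

\bibitem[DO07]{DO}
D.~Drasin and Y.~Okuyama, \emph{Equidistribution and Nevanlinna theory}, Bull. Lond. Math. Soc. \textbf{39} (2007), 603--613.

\bibitem[FLM83]{FLM}
A.~Freire, A.~Lopes and R.~Ma\~n\'e, \emph{An invariant measure for rational maps}, Bol. Soc. Brasil. Mat. \textbf{14} (1983), 45--62.

\bibitem[Law83]{Law}
W.~M. Lawton, \emph{A problem of Boyd concerning geometric means of polynomials}, J. Number Theory \textbf{16} (1983), 356--362.

\bibitem[Lyu83]{Lyu}
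M.~Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 351--385.

\bibitem[PST05]{PST}
J.~Pi\~neiro, L.~Szpiro and T.~J. Tucker, \emph{Mahler measure for dynamical systems on $\bP^1$ and intersection theory on a singular arithmetic surface}, in: Geometric methods in algebra and number theory, Progr. Math. 235, Birkh\"auser, 2005, 219--250.

\bibitem[Prz93]{Prz}
F.~Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. \textbf{119} (1993), 309--317.

\bibitem[Ran95]{Ran}
T.~Ransford, \emph{Potential theory in the complex plane}, London Math. Soc. Student Texts 28, Cambridge University Press, 1995.

\bibitem[Sil07]{Sil}
J.~H. Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math. 241, Springer, 2007.

\bibitem[Vol26]{Vol}
\emph{Volume estimates and quantitative equidistribution of periodic points in complex dynamics}, preprint, arXiv:2612.43943.

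\end{thebibliography}

\end{document}
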